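\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dimH}{dim_H}
\DeclareMathOperator{\diam}{diam}
\newcommand{\M}{\mathcal M}
\newcommand{\Hm}{\mathcal H}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Singular projections by Baire category]
{Singular projections of 2-dimensional invariant measures by Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Hovila, J\"arvenp\"a\"a, J\"arvenp\"a\"a
and Ledrappier: the geodesic flow of any compact negatively curved surface has
an ergodic invariant measure whose image on the surface is singular and of
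Hausdorff dimension 2. The proof uses convex combinations and Baire's theorem,
and needs no estimate of fluctuations.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Throughout, $S$ is a smooth compact connected Riemannian surface without
boundary, whose curvature is negative but not necessarily constant. We write
$\varphi=(\varphi_t)_{t\in\mathbb R}$ for its geodesic flow and
$\Pi:T^1S\to S$ for the map sending a unit vector to its base point. The
purpose of this note is to give a simple proof of the following result of
Hovila, E.~J\"arvenp\"a\"a, M.~J\"arvenp\"a\"a and Ledrappier \cite{HJJL}.

\begin{theorem}\label{main}
There is an ergodic $\varphi$-invariant probability measure $m$ on $T^1S$ such
that $\dimH\Pi_*m=2$ and $\Pi_*m$ is singular with respect to the Lebesgue
measure on $S$.
\end{theorem}

Here $\Pi_*m=m\circ\Pi^{-1}$, and $\dimH\mu$ is the infimum of the Hausdorff
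dimensions of the Borel sets of positive $\mu$-measure. A measure is
\emph{carried} by a set if the complement of that set is null.

The value 2 is critical. Ledrappier and Lindenstrauss \cite{LL} proved that
$\Pi$ preserves the dimension of invariant measures up to this value, and that
above it the image is absolutely continuous. It is also the lower bound for the
dimension of quantum limits given by the entropy estimates of Anantharaman and
Nonnenmacher \cite{AN} and Rivi\`ere \cite{R}. As pointed out in \cite{HJJL},
Theorem~\ref{main} shows that these estimates alone cannot exclude singular
limits on $S$.

The proof in \cite{HJJL} selects a Markov measure of dimension 2 in a coding of
the flow and shows that the masses of small balls fluctuate strongly. It relies
on a vector valued almost sure invariance principle, and on a proof that the
covariance matrix is nondegenerate, which in turn uses results of Liv\v{s}ic and
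Arnol'd. A second construction by the same authors \cite{HJJL2} rests on a
Besicovitch--Federer projection theorem and applies to certain hyperbolic pairs
of pants.

We keep the first step of \cite{HJJL}: by \cite{LL}, it is enough to find an
ergodic measure of dimension 2 carried by a null set of the Hausdorff measure
$\Hm^2$ on $T^1S$. The rest is replaced by the following observation. An ergodic
measure of dimension slightly less than 2 is carried by an $\Hm^2$-null set.
Mixing in a small amount of the Liouville measure raises its entropy to the
critical value, half of the Lyapunov exponent, and leaves nearly all the mass on
that null set. Section~\ref{approx} shows that such mixtures are dense among the
measures of critical entropy. In Section~\ref{baire}, Baire's theorem gives a
measure with all of its mass on a null set, and we take a suitable ergodic
component. The only outside inputs are the four standard facts listed in
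Section~\ref{approx}. Unlike the measure of \cite{HJJL}, ours is not explicit.

The tools are classical. Category arguments for invariant measures of hyperbolic
flows go back to Sigmund \cite{Sig}, and have been used to find ergodic measures
of prescribed entropy, for instance in \cite{Sun,HT}. The fact that singularity
is a $G_\delta$ condition is familiar from spectral theory \cite{Sim} and from
self-similar measures \cite{SV}. What we add is the way of combining these ideas
at the critical entropy.

\section{Approximation at the critical entropy}\label{approx}

We first fix notation and state the known results that we use. The flow
$\varphi$ is a transitive Anosov flow with a continuous one-dimensional unstable
bundle $E^u$. Let $\M$ be the set of $\varphi$-invariant Borel probability
measures on $T^1S$. It is convex, and compact and metrizable in the weak*
topology. For $m\in\M$, let $h(m)$ be the entropy of $\varphi_1$ with respect to
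$m$, and put
\[
\la(m)=\int\ln\|D\varphi_1|_{E^u}\|\,dm .
\]
The function $\la$ is positive, affine and continuous. For ergodic $m$ it is the
positive Lyapunov exponent.

\begin{itemize}
\item[(A)] The function $h$ is bounded, affine and upper semicontinuous on $\M$.
If $m=\int\nu\,d\tau(\nu)$ is the ergodic decomposition of $m$, then
$h(m)=\int h(\nu)\,d\tau(\nu)$. (See \cite{B,N} for the semicontinuity and
\cite[Chapter 8]{W} for the rest.)

\item[(B)] If $f$ is H\"older continuous on $T^1S$, then exactly one $m\in\M$
maximizes $h(m)+\int f\,dm$. This measure is ergodic and has full support
\cite[Theorem 3.3]{BR}.

\item[(C)] If $m\in\M$ is ergodic, then
\[
\lim_{\e\to0}\frac{\ln m(B(w,\e))}{\ln\e}=1+2\,\frac{h(m)}{\la(m)}
\]
for $m$-almost every $w\in T^1S$ (see \cite{BW}, and \cite{PS} for equilibrium
states). Consequently, this number equals $\dimH m$, and $m$ is carried by a
Borel set of that dimension \cite{Y}.

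\item[(D)] If $m\in\M$ is ergodic and $\dimH m\le2$, then
$\dimH\Pi_*m=\dimH m$ \cite{LL}.
\end{itemize}

Facts (C) and (D) are also the starting point of \cite{HJJL}. Define
\[
\Phi(m)=h(m)-\tfrac12\la(m)\quad\text{and}\quad Z=\{m\in\M\mid\Phi(m)=0\}.
\]
The function $\Phi$ is affine and upper semicontinuous, and (C) gives
\begin{equation}\label{dim}
\dimH m=2+\frac{2\Phi(m)}{\la(m)}\quad\text{for every ergodic }m\in\M.
\end{equation}
Let $m_-$ be the invariant probability measure on a closed orbit, and let $m_+$
be the normalized Liouville measure. Both are ergodic, and their dimensions are
1 and 3. Hence $\Phi(m_-)<0<\Phi(m_+)$. In particular, $Z$ contains a convex
combination of $m_-$ and $m_+$, so it is not empty.

The next lemma is the well-known entropy density of ergodic measures (see
\cite{EKW}). Comman \cite{C} derived this property from the uniqueness of
equilibrium states by convex duality. We include a short variant of that
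argument, in which a quadratic penalty is linearized as in the nonlinear
thermodynamic formalism \cite{BKL}.

\begin{lemma}\label{density}
For every $m\in\M$ there are ergodic measures $\mu_k\in\M$ such that
$\mu_k\to m$ and $\Phi(\mu_k)\to\Phi(m)$.
\end{lemma}

\begin{proof}
Choose smooth functions $f_1,f_2,\dots$ with $\|f_i\|_{C^1}\le2^{-i}$ which span
a dense subspace of $C(T^1S)$. For $\nu\in\M$, set
\[
a_i(\nu)=\int f_i\,d\nu-\int f_i\,dm\quad\text{and}\quad
Q(\nu)=\sum_{i=1}^\infty a_i(\nu)^2 .
\]
Since $Q$ is continuous, $h-kQ$ attains its maximum on $\M$ at some measure
$\mu_k$. Comparing with $m$, we get
\[
h(\mu_k)\ge h(m)+kQ(\mu_k).
\]
As $h$ is bounded, $Q(\mu_k)\to0$, which implies that $\mu_k\to m$. Moreover,
$h(\mu_k)\ge h(m)$, so $h(\mu_k)\to h(m)$ by upper semicontinuity. Thus
$\Phi(\mu_k)\to\Phi(m)$.

To see that $\mu_k$ is ergodic, consider the $C^1$ function
$f=-2k\sum_i a_i(\mu_k)f_i$. For any $\nu\in\M$, the value of $h-kQ$ at
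$(1-t)\mu_k+t\nu$ is a polynomial in $t\in[0,1]$ of degree at most two, with a
maximum at $t=0$. Its derivative at $0$ is therefore nonpositive, that is,
\[
h(\nu)-h(\mu_k)+\int f\,d\nu-\int f\,d\mu_k\le0 .
\]
So $\mu_k$ maximizes $h(\nu)+\int f\,d\nu$, and it is ergodic by (B).
\end{proof}

\begin{proposition}\label{mixtures}
Every $m\in Z$ is the limit of measures
\[
m_k=(1-s_k)\mu_k+s_km_+\in Z,
\]
where $0<s_k<1$, $s_k\to0$, and each $\mu_k\in\M$ is carried by an $\Hm^2$-null
set.
\end{proposition}

\begin{proof}
The measures $\nu_k=(1-\frac1k)m+\frac1k m_-$ converge to $m$, and
$\Phi(\nu_k)=\frac1k\Phi(m_-)<0$. Fix a metric for $\M$. By Lemma~\ref{density},
there is an ergodic measure $\mu_k$ within distance $1/k$ of $\nu_k$ such that
$2\Phi(\nu_k)<\Phi(\mu_k)<0$. Then $\mu_k\to m$ and $\Phi(\mu_k)\to0$. By
\eqref{dim} and (C), $\mu_k$ is carried by a set of dimension less than 2, and
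such a set is $\Hm^2$-null. Finally, the numbers
\[
s_k=\frac{-\Phi(\mu_k)}{\Phi(m_+)-\Phi(\mu_k)}\in(0,1)
\]
tend to $0$ and satisfy $(1-s_k)\Phi(\mu_k)+s_k\Phi(m_+)=0$. Hence $m_k\in Z$
and $m_k\to m$.
\end{proof}

\section{Concentration on null sets}\label{baire}

In this section we pass from nearly all of the mass to all of it. For
$E\subset T^1S$, the Hausdorff content is
\[
\Hm^2_\infty(E)=\inf\Bigl\{\sum_{i}(\diam B_i)^2\Bigm|
E\subset\bigcup_{i}B_i,\ B_i\text{ open}\Bigr\},
\]
where the covers are countable. It is countably subadditive and has the same
null sets as $\Hm^2$. By its definition, a null set is contained in open sets of
arbitrarily small content.

\begin{lemma}\label{null}
There are $m\in\M$ and a Borel set $A\subset T^1S$ such that $\Phi(m)\ge0$,
$m(A)=1$ and $\Hm^2(A)=0$.
\end{lemma}

\begin{proof}
The closure $\overline Z$ is a nonempty compact metrizable space, and
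$\Phi\ge0$ on $\overline Z$ by upper semicontinuity. For $n\ge1$, let $U_n$ be
the set of those $m\in\overline Z$ for which some open set $V\subset T^1S$
satisfies
\begin{equation}\label{Un}
\Hm^2_\infty(V)<2^{-n}\quad\text{and}\quad m(V)>1-2^{-n}.
\end{equation}
The map $m\mapsto m(V)$ is lower semicontinuous when $V$ is open, so $U_n$ is
open in $\overline Z$.

The set $U_n$ is also dense. Indeed, take $m\in Z$ and let $m_k\to m$ be as in
Proposition~\ref{mixtures}. For each $k$ there is an open set $V$ with
$\Hm^2_\infty(V)<2^{-n}$ and $\mu_k(V)=1$. Then $m_k(V)\ge1-s_k$, and so
$m_k\in U_n$ as soon as $s_k<2^{-n}$.

By Baire's theorem there is a measure $m\in\bigcap_nU_n$. For each $n$, choose
an open set $V_n$ satisfying \eqref{Un}, and put
\[
A=\bigcap_{N\ge1}\bigcup_{n\ge N}V_n .
\]
For every $N$, the union $\bigcup_{n\ge N}V_n$ has $m$-measure 1 and content at
most $2^{1-N}$. Therefore $m(A)=1$ and $\Hm^2(A)=0$.
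\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $m$ and $A$ be given by Lemma~\ref{null}, and let $m=\int\nu\,d\tau(\nu)$ be
the ergodic decomposition. We have $\nu(A)=1$ for $\tau$-almost all $\nu$, and
$\int\Phi(\nu)\,d\tau(\nu)=\Phi(m)\ge0$ by (A). Hence there is an ergodic
$\nu\in\M$ with $\nu(A)=1$ and $\Phi(\nu)\ge0$. By \eqref{dim},
\[
2\le\dimH\nu\le\dimH A\le2,
\]
and (D) gives $\dimH\Pi_*\nu=2$. Since $\Pi$ is Lipschitz, $\Hm^2(\Pi(A))=0$.
Thus $\Pi_*\nu$ is carried by a subset of $S$ of Lebesgue measure zero, and
$\nu$ is the required measure.
\end{proof}

\begin{remark}
The measures of \cite{HJJL} have full support, and this can be arranged here as
well. Cover $T^1S$ by finitely many open balls of radius $1/n$, and let $D_n$ be
the open set of points whose orbits meet all of these balls. By (B), the ergodic
measures $\mu_k$ constructed above have full support, so $\mu_k(D_n)=1$. We may
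therefore add the condition $V\subset D_n$ to \eqref{Un}. Every point of $A$
then has a dense orbit, and so the support of $\nu$ is $T^1S$.
\end{remark}

\end{document}
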